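\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=.8in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Optimal Kullback--Leibler aggregation using random series priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
We study the aggregation of $M$ given densities in Kullback--Leibler loss, with no condition on the densities and no assumption that the model is correct. A uniform Dirichlet prior is put on the coefficients of a finite series, and the posterior satisfies an inequality for the effect of deleting one observation. It follows that the posterior mean based on $n$ observations has expected excess risk at most $\log\{(n+M)/(n+1)\}$ over the best mixture. An average of posterior means has excess risk of order $\{M+\log M\log(1/\delta)\}/n$ with probability $1-\delta$. A prior on the number of terms gives the order $\{s\log(eM/s)+\log M\log(1/\delta)\}/n$ over mixtures of $s$ terms, for all $s$ at once. This determines the optimal high-probability rates of convex aggregation and of model aggregation under misspecification, which were known only up to logarithmic factors. Both rates can be attained in polynomial time. The bounds for convex aggregation extend to exp-concave losses on any convex body, without boundedness or Lipschitz conditions.

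\section{Introduction}\label{sec:intro}

Combining a dictionary of densities $p_1,\ldots,p_M$ on the basis of a sample is a basic task of nonparametric statistics. Write $p_\theta=\sum_j\theta_jp_j$, let $K$ be the Kullback--Leibler (KL) divergence, and let the data be $n$ independent draws from $p_0$. In the formulation of \citet{Tsybakov2003}, one seeks an estimator $\hat p$ with
\begin{equation}\label{eq:oracle}
K(p_0,\hat p)\le\min_{\theta\in T}K(p_0,p_\theta)+\psi ,
\end{equation}
in expectation or with probability $1-\delta$. The set $T$ consists of the vertices of the simplex in \emph{model aggregation}, of the whole simplex in \emph{convex aggregation}, and of the points with at most $s$ nonzero coordinates in \emph{sparse aggregation}. The order of the smallest possible $\psi$ is called the optimal rate of aggregation.

Two kinds of generality matter here. First, the dictionary usually consists of basis functions or preliminary estimates, so $p_0$ is rarely one of its mixtures. Second, the ratios $p_j/p_k$ are unbounded in most examples, including histograms, B-splines and normal kernels.

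For model aggregation in expectation, the rate $(\log M)/n$ was obtained in this generality by \citet{Yang2000} and \citet{Catoni2004}. Convex aggregation was studied under boundedness conditions by \citet{Li1999}, \citet{Rakhlin2005} and \citet{Dalalyan2018}. Without such conditions, averaging the predictions of \citet{Cover1991} gives the order $M\log(1+n/M)/n$ in expectation for $n\ge M$, and the deviation bounds of \citet{Hoeven2023} also lose logarithmic factors. For discrete distributions, sharp or nearly sharp deviation bounds were found by \citet{Mourtada2025} and \citet{Hoeven2025}.

The closest work is that of \citet{Compton2026}. They allow arbitrary dictionaries and assume that $p_0=p_\theta$ for some $\theta\in T$. For $e^{-n}<\delta<e^{-1}$ they prove that the optimal rates of model aggregation and, when $n\ge M$, of convex aggregation are respectively
\begin{equation}\label{eq:rates}
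\frac{\log M\log(1/\delta)}{n}\qquad\text{and}\qquad\frac{M+\log M\log(1/\delta)}{n}.
\end{equation}
The lower bounds come from the two papers on discrete distributions. Their estimator for convex aggregation uses covers with $2^{O(M)}$ elements, and their extensions to the misspecified case have additional logarithmic factors. This leaves open whether \eqref{eq:oracle} holds with the rates \eqref{eq:rates} for every $p_0$, and whether the second rate can be attained in polynomial time.

We answer both questions affirmatively, using priors of the kind studied by \citet{Shen2015}. In their study of posterior contraction, they give the coefficients of a finite series of densities a Dirichlet prior and the number of terms a prior of its own. They observe that the posterior then expands into a sum of conjugate terms, and they use the expansion for computation. We compare the marginal likelihood of a sample with those of its subsamples by a shrinkage argument; on the simplex, the expansion gives a second proof. This comparison has three consequences. The ordinary posterior mean satisfies \eqref{eq:oracle} in expectation with $\psi=\log\{(n+M)/(n+1)\}$ (Theorem~\ref{thm:mean}). An average of posterior means attains the second rate in \eqref{eq:rates} for every $p_0$ (Theorem~\ref{thm:dev}). A prior on the number of terms solves model, convex and sparse aggregation with one estimator (Theorem~\ref{thm:sparse}).

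Several other ingredients are borrowed. Shrinking the parameter set towards a point is the device of \citet{Blum1999}. Deriving a risk bound from a leave-one-out bound is the classical analysis of Laplace's rule; see \citet{Catoni2004} and \citet{Mourtada2022}. Averaging over the later part of a sample, with a backward martingale argument, is due to \citet{AdenAli2023}. Passing from a power divergence to the KL divergence through a bound on a density ratio is standard \citep{Zhang2006,Grunwald2020}, and \citet{Compton2026} secure such a bound by mixing. The damped weights of Section~\ref{sec:sparse} are those of \citet{Hoeven2023}, and the sparsity prior is of the kind used by \citet{Rigollet2011}. To our knowledge, the new steps are the deletion inequality for arbitrary dictionaries (Lemma~\ref{lem:delete}) and its use in Lemmas~\ref{lem:moments} and~\ref{lem:ratio}.

Section~\ref{sec:general} contains the general theorems. Section~\ref{sec:density} treats density aggregation and computation, and Section~\ref{sec:other} treats regression and other models. Elementary inequalities are collected in the Appendix.

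\section{General results}\label{sec:general}

\subsection{Notations}

Let $[N]=\{1,\ldots,N\}$ and let $\Delta_M$ be the unit simplex in $\mathbb{R}^M$. The observations $X_1,X_2,\ldots$ are independent with an arbitrary common law $P$. We write $Pg=\int g(x)\,dP(x)$, also when $g$ depends on the data, and $\E$ for expectation over the data. The symbol $\lesssim$ hides a universal constant unless stated otherwise.

\subsection{Main results}

We consider a family of functions $f_\theta(x)$, $\theta\in\Theta$, and a prior $\Pi$ satisfying the following conditions.
\begin{enumerate}
\item[(A1)] $\Theta$ is a compact convex set of dimension $D\ge1$, and $\Pi$ is the uniform distribution on $\Theta$.
\item[(A2)] $f_\theta(x)\ge0$ is measurable in $x$, and continuous and concave in $\theta$. For $P$-almost every $x$, it does not vanish for all $\theta$.
\end{enumerate}

\begin{remark}
The main example is $\Theta=\Delta_M$ and $f_\theta=p_\theta$. Then $D=M-1$ and $\Pi=\mathrm{Dir}(1,\ldots,1)$. Condition (A2) only asks that $\sum_jp_j>0$ almost surely. If this fails, every mixture has infinite loss.
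\end{remark}

Fix $c$ in the relative interior of $\Theta$. There is $\kappa>1$ such that for each $\theta$ we can write $c=\theta/\kappa+(1-1/\kappa)\theta'$ with $\theta'\in\Theta$. Hence $f_\theta\le\kappa f_c$. By Fatou's lemma, $\theta\mapsto P\log(f_\theta/f_c)$ is upper semicontinuous, so it has a maximizer $\theta^*$, and $f_{\theta^*}>0$ almost surely. We discard the exceptional null set and define
\[
r_\theta=f_\theta/f_{\theta^*},\qquad \cE(\theta)=-P\log r_\theta\in[0,\infty].
\]
We call $\cE$ the excess risk. For densities it equals $K(p_0,f_\theta)-\min_{\tau}K(p_0,f_\tau)$ whenever the minimum is finite. We shall use the well-known fact that
\begin{equation}\label{eq:central}
Pr_\theta\le1\quad\text{for all }\theta\in\Theta .
\end{equation}
Indeed, concavity and the optimality of $\theta^*$ give $P[\eta^{-1}\log\{1+\eta(r_\theta-1)\}]\le0$ for $0<\eta\le1/2$. The integrand is bounded below and increases to $r_\theta-1$ as $\eta\downarrow0$.

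For a finite set $A$ of indices let $L_A(\theta)=\prod_{i\in A}r_\theta(X_i)$ and $Z_A=\int L_A\,d\Pi\in(0,\infty)$. Write $L_m,Z_m$ when $A=[m]$. The posterior $d\Pi_m=L_m\,d\Pi/Z_m$ does not depend on $\theta^*$. Let $\bar\theta_m$ be its mean and put $R_m(x)=\int r_\theta(x)\,d\Pi_m(\theta)$. By concavity and \eqref{eq:central},
\begin{equation}\label{eq:R}
0<R_m\le r_{\bar\theta_m},\qquad PR_m\le1,\qquad R_m(X_{m+1})=Z_{m+1}/Z_m .
\end{equation}

The following inequality is the basis of the paper. It holds for every realization of the data.

\begin{lemma}\label{lem:delete}
For every $N\ge1$ and $\tau\in\Theta$,
\begin{equation}\label{eq:delete}
\sum_{i=1}^Nr_\tau(X_i)\,Z_{[N]\setminus\{i\}}\le(N+D)\,Z_N .
\end{equation}
\end{lemma}

\begin{proof}
Consider first a finite series $r_\theta=\sum_j\theta_ja_j$ on $\Delta_M$. For an allocation $z\in[M]^N$ let $n_j(z)=\#\{i:z_i=j\}$. Expand the product and integrate each monomial, as in Section~3.3 of \citet{Shen2015}. This gives
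\begin{equation}\label{eq:conj}
Z_N=\frac{(M-1)!}{(N+M-1)!}\sum_zW(z),\qquad W(z)=\prod_{j=1}^Mn_j(z)!\,\prod_{i=1}^Na_{z_i}(X_i).
\end{equation}
The same formula for $N-1$ observations shows that
\[
a_j(X_i)\,Z_{[N]\setminus\{i\}}=\frac{(M-1)!}{(N+M-2)!}\sum_{z:\,z_i=j}\frac{W(z)}{n_j(z)} .
\]
On summing over $i$, each $z$ with $n_j(z)\ge1$ appears $n_j(z)$ times, which cancels the denominator. The sum is therefore at most $(N+M-1)Z_N$. Averaging over $j$ with weights $\tau_j$ proves \eqref{eq:delete}.

In general, for $0<s<1$ the map $\theta\mapsto(1-s)\theta+s\tau$ sends $\Theta$ into itself and has Jacobian $(1-s)^D$. Using concavity and keeping the terms of the expansion with at most one factor $r_\tau$, we get
\begin{align*}
Z_N&\ge(1-s)^D\int\prod_{i=1}^N\{(1-s)r_\theta(X_i)+s\,r_\tau(X_i)\}\,d\Pi(\theta)\\
&\ge(1-s)^{N+D}Z_N+s(1-s)^{N+D-1}\sum_{i=1}^Nr_\tau(X_i)Z_{[N]\setminus\{i\}} .
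\end{align*}
Subtract $(1-s)^{N+D}Z_N$, divide by $s$ and let $s\downarrow0$.
\end{proof}

\begin{theorem}\label{thm:mean}
Under (A1) and (A2), for every $n\ge0$ and $\tau\in\Theta$,
\begin{equation}\label{eq:mean}
\E\,P\frac{f_\tau}{f_{\bar\theta_n}}\le1+\frac{D}{n+1},\qquad\qquad\E\,\cE(\bar\theta_n)\le\log\Big(1+\frac{D}{n+1}\Big).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:R}, the first expectation is at most $\E\{r_\tau(X_{n+1})Z_n/Z_{n+1}\}$. By exchangeability this equals
\[
\frac1{n+1}\,\E\sum_{i=1}^{n+1}\frac{r_\tau(X_i)Z_{[n+1]\setminus\{i\}}}{Z_{n+1}},
\]
and Lemma~\ref{lem:delete} applies. The second assertion follows on taking $\tau=\theta^*$ and using Jensen's inequality.
\end{proof}

For deviation bounds we delete many observations and let $\tau$ depend on the data. Put $S_N=\max_\theta\log L_N(\theta)\ge0$.

\begin{lemma}\label{lem:moments}
Let $0\le m\le N$.
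\begin{itemize}
\item[(a)] $\E(Z_N/Z_m)\le1$.
\item[(b)] If $\tau$ is a measurable symmetric function of $X_1,\ldots,X_N$ with values in $\Theta$, then
\[
\E\Big\{\frac{Z_m}{Z_N}\prod_{i=m+1}^Nr_\tau(X_i)\Big\}\le\Big(\frac{N+1}{m+1}\Big)^D .
\]
\item[(c)] $\E\exp(S_N/4)\le2^{D/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $X_1,\ldots,X_m$, the mean of $Z_N/Z_m$ is $\int(Pr_\theta)^{N-m}d\Pi_m\le1$. This is (a).

For (b), fix the data, and hence $\tau$. Apply Lemma~\ref{lem:delete} to the full sample, then to each subsample that appears, and so on $N-m$ times. We obtain
\[
\sum r_\tau(X_{i_1})\cdots r_\tau(X_{i_{N-m}})\,\frac{Z_{[N]\setminus\{i_1,\ldots,i_{N-m}\}}}{Z_N}\le\prod_{k=m+1}^N(k+D),
\]
where the sum runs over ordered sequences of distinct indices. There are $\prod_{k=m+1}^Nk$ terms. They have the same expectation, because $\tau$ and $Z_N$ are symmetric. The common value is thus at most $\prod_{k=m+1}^N(1+1/k)^D=\{(N+1)/(m+1)\}^D$.

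For (c), let $\tau$ be the lexicographically smallest maximizer of $L_N$, and let $m=\lfloor N/2\rfloor$. Put $U=\prod_{i>m}r_\tau(X_i)$ and $V=\prod_{i\le m}r_\tau(X_i)$. By the Cauchy--Schwarz inequality, (a) and (b),
\[
\E\,U^{1/2}\le\{\E(UZ_m/Z_N)\}^{1/2}\{\E(Z_N/Z_m)\}^{1/2}\le2^{D/2}.
\]
The variable $V$ has the law of $\prod_{i>N-m}r_\tau(X_i)$, so the same argument with $N-m$ in place of $m$ gives $\E V^{1/2}\le2^{D/2}$. Since $e^{S_N}=UV$, another use of the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Let $b$ be an integer with $1\le b\le n/2$, and let $k=\lfloor n/(2b)\rfloor$, so that $bk\ge n/4$. Form $b$ disjoint blocks of $2k$ observations each. A subscript $(l,m)$ refers to the first $m$ observations of block $l$. Define
\begin{equation}\label{eq:est}
\hat\theta=\frac1{bk}\sum_{l=1}^b\sum_{m=k}^{2k-1}\bar\theta_{l,m},\qquad\qquad\bar R=\frac1{bk}\sum_{l=1}^b\sum_{m=k}^{2k-1}R_{l,m}.
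\end{equation}
By \eqref{eq:R} and concavity, $r_{\hat\theta}\ge\bar R$ and $P\bar R\le1$. The next lemma shows that the estimator dominates any fixed good parameter at every $x$, up to a factor that does not grow with $n$.

\begin{lemma}\label{lem:ratio}
Let $\tau\in\Theta$ be fixed with $\cE(\tau)<\infty$, and let $t>0$. With probability at least $1-e^{-t}$,
\[
r_\tau(x)\le28\Big\{D+\frac{t+n\cE(\tau)}{b}\Big\}\bar R(x)\quad\text{for all }x .
\]
\end{lemma}

\begin{proof}
Let $\tau'=(\tau+\theta^*)/2$, so that $r_{\tau'}\ge(1+r_\tau)/2$. Put $u_m=S_m-\log L_m(\tau')\ge0$ and $s=1/(1+D+u_m)$. For $\theta_s=(1-s)\theta+s\tau'$ we have $r_{\theta_s}\ge s\,r_{\tau'}$. Since $L_m$ is log-concave,
\[
L_m(\theta_s)\ge L_m(\theta)^{1-s}L_m(\tau')^s\ge L_m(\theta)e^{-su_m}.
\]
Restricting the integral that defines $R_m$ to the image of $\theta\mapsto\theta_s$ gives
\begin{equation}\label{eq:point}
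R_m\ge(1-s)^De^{-su_m}s\,r_{\tau'}\ge\frac{r_{\tau'}}{e(1+D+u_m)} .
\end{equation}
Here we used $(1-s)^D\ge\exp\{-D/(D+u_m)\}$ and $su_m\le u_m/(D+u_m)$.

By Lemma~\ref{lem:elem}(a) and \eqref{eq:central}, $P(1/r_{\tau'})\le1+\cE(\tau)$. H\"older's inequality and Lemma~\ref{lem:moments}(c) then give, for $m\le2k\le n/b$,
\[
\E e^{u_m/5}\le(\E e^{S_m/4})^{4/5}\{\E L_m(\tau')^{-1}\}^{1/5}\le2^{2D/5}e^{n\cE(\tau)/(5b)} .
\]
By Jensen's inequality the same bound holds with $u_m$ replaced by $k^{-1}\sum_{m=k}^{2k-1}u_{l,m}$. The blocks are independent. Hence, by Markov's inequality, the average $\bar u$ of all the $u_{l,m}$ satisfies
\[
\bar u\le2D\log2+\{n\cE(\tau)+5t\}/b
\]
with probability at least $1-e^{-t}$. Averaging \eqref{eq:point} and using the convexity of $u\mapsto1/(1+D+u)$, we get $r_\tau\le2r_{\tau'}\le2e(1+D+\bar u)\bar R$. The claim follows because $10e<28$.
\end{proof}

\begin{theorem}\label{thm:dev}
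Assume (A1) and (A2), and let $t\ge1$ and $1\le b\le n/2$. With probability at least $1-3e^{-t}$,
\begin{equation}\label{eq:dev}
\cE(\hat\theta)\le\frac{30}{n}\Big[bD+t\log\{28(D+t/b)\}\Big].
\end{equation}
In particular, if $n\ge4t$ and $b=\lceil t/D\rceil$, then with the same probability
\begin{equation}\label{eq:opt}
\cE(\hat\theta)\le\frac{30}{n}\{D+t\log(160D)\}.
\end{equation}
\end{theorem}

\begin{proof}
Put $B=\log\{28(D+t/b)\}\ge\log28$. Each of the following three statements fails with probability at most $e^{-t}$.

First, Lemma~\ref{lem:moments}(b) with $\tau=\theta^*$ gives $\E(Z_{l,k}/Z_{l,2k})\le2^D$. By \eqref{eq:R}, independence of the blocks and Markov's inequality,
\[
-\sum_{l,m}\log R_{l,m}(X_{l,m+1})=\sum_l\log\frac{Z_{l,k}}{Z_{l,2k}}\le bD\log2+t .
\]
Second, Lemma~\ref{lem:mart} with $\gamma=1/B$, applied along the blocks in order, gives
\[
\sum_{l,m}B\big(1-PR_{l,m}^{1/B}\big)\le-\sum_{l,m}\log R_{l,m}(X_{l,m+1})+Bt .
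\]
Third, Lemma~\ref{lem:ratio} with $\tau=\theta^*$ gives $\bar R\ge e^{-B}$ everywhere.

Suppose that all three hold. We use Lemma~\ref{lem:elem}(b) with $P\bar R\le1$, and then the concavity of $y\mapsto y^{1/B}$, to obtain
\begin{equation}\label{eq:chain}
\cE(\hat\theta)\le-P\log\bar R\le2eB\big(1-P\bar R^{1/B}\big)\le\frac{2e}{bk}\{bD\log2+(B+1)t\}.
\end{equation}
Now $bk\ge n/4$ and $8e(B+1)\le30B$, which proves \eqref{eq:dev}. For $b=\lceil t/D\rceil$ we have $b\le2t\le n/2$, $bD\le D+t$ and $t/b\le D$. This gives \eqref{eq:opt}.
\end{proof}

\begin{remark}\label{rem:small}
If $n<4t$, the prior mean $\bar\theta_0$ satisfies \eqref{eq:opt} surely. Indeed, \eqref{eq:point} with $m=0$ and $\tau=\theta^*$ gives $\cE(\bar\theta_0)\le\log\{e(1+D)\}$.
\end{remark}

\begin{remark}
With $b=1$ the estimator does not depend on $t$. Since $t\log(1+D/t)\le D$, its excess risk is at most $30\{2D+t\log(28t)\}/n$ with probability $1-3e^{-t}$, for every $t\ge1$. This is the order that \citet{Mourtada2025} obtained for Laplace's rule on a finite alphabet. We do not know whether the single posterior mean $\bar\theta_n$ satisfies the same deviation bound in general.
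\end{remark}

\section{Density estimation}\label{sec:density}

We now fix arbitrary densities $p_1,\ldots,p_M$, $M\ge2$, with $\sum_jp_j>0$ almost surely. For a mixture $q=p_\theta$ we write $\cE(q)=\cE(\theta)$, where the excess risk always refers to the whole simplex $\Delta_M$.

\subsection{Convex aggregation}

\begin{corollary}\label{cor:convex}
For every $P$ and $n\ge1$, the posterior mean under the $\mathrm{Dir}(1,\ldots,1)$ prior satisfies
\[
\E\,\cE(\bar\theta_n)\le\log\frac{n+M}{n+1}\le\frac{M-1}{n+1}.
\]
For every $0<\delta<e^{-1}$ there is an estimator $\hat\theta$, not depending on $P$, such that with probability at least $1-\delta$,
\[
\cE(\hat\theta)\lesssim\frac{M+\log M\log(1/\delta)}{n}.
\]
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:mean} and~\ref{thm:dev} and Remark~\ref{rem:small} with $D=M-1$ and $t=\log(3/\delta)$.
\end{proof}

A lower bound for the well-specified problem is also one for \eqref{eq:oracle}. Thus the second rate in \eqref{eq:rates} is the optimal rate of convex aggregation under misspecification, for $n\ge M$ and $e^{-n}<\delta<e^{-1}$.

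\begin{remark}
If $p_0$ is a mixture, the first part of \eqref{eq:mean} reads $\E\int(p_0-p_{\bar\theta_n})^2/p_{\bar\theta_n}\le(M-1)/(n+1)$. On an alphabet of size $M$, the minimax risk for this loss is $(1+o(1))(M-1)/n$ as $n\to\infty$ \citep{Kamath2015}. So even the constant is asymptotically sharp, and no dictionary is asymptotically harder than $M$ point masses.
\end{remark}

\subsection{A random number of terms}\label{sec:sparse}

Let $\pi$ be a prior on the nonempty subsets $S$ of $[M]$, and let $\Delta_S$ be the corresponding face of the simplex. Fix $t\ge1$. If $n<12t$, let $\hat p$ be the uniform mixture of the dictionary. Otherwise take three disjoint subsamples of size $N=\lfloor n/3\rfloor$, noting that $N\ge n/4$ and $N\ge2\lceil t\rceil$, and proceed as follows.
\begin{enumerate}
\item From the first subsample, for each $S$ with $\pi(S)>0$, compute the mixture $q_S$ given by \eqref{eq:est} with $\Theta=\Delta_S$ and $b=\lceil t/(|S|-1)\rceil$. If $|S|=1$, or if all $p_j$, $j\in S$, vanish at some observation, let $q_S$ be the uniform mixture over $S$.
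\item From the second subsample, compute the mixture $g$ given by \eqref{eq:est} with $\Theta=\Delta_M$ and $b=\lceil t/(M-1)\rceil$.
\item Treat $g$ and the $q_S$ as candidates with initial weights $w_0(g)=1/2$ and $w_0(q_S)=\pi(S)/2$. Denoting the third subsample by $Y_1,\ldots,Y_N$, put
\[
h_m=\sum_qw_m(q)\,q,\qquad w_{m+1}(q)=w_m(q)\,\frac{h_m(Y_{m+1})+q(Y_{m+1})}{2h_m(Y_{m+1})},\qquad0\le m<N .
\]
\end{enumerate}
The weights stay positive and sum to one, and $h_m>0$ because $g$ has positive coefficients. The estimator is
\begin{equation}\label{eq:final}
\hat p=\Big(1-\frac1M\Big)\frac1N\sum_{m=0}^{N-1}h_m+\frac gM .
\end{equation}

\begin{theorem}\label{thm:sparse}
There is a universal constant $C$ such that, for every $P$, every $S$ with $\pi(S)>0$ and every $\theta\in\Delta_S$, with probability at least $1-8e^{-t}$,
\[
\cE(\hat p)\le\cE(\theta)+C\,\frac{|S|+\log\{1/\pi(S)\}+t\log M}{n}.
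\]
\end{theorem}

\begin{proof}
The uniform mixture has excess risk at most $\log M$, which settles the case $n<12t$. We may also assume $\cE(\theta)<\infty$, so that (A2) holds on $\Delta_S$. The proof of \eqref{eq:opt} uses $n\ge4t$ only to ensure $b\le n/2$, and here every $b$ is at most $\lceil t\rceil\le N/2$. Hence, for a universal $C_1$ and outside an event of probability $6e^{-t}$,
\begin{equation}\label{eq:stage}
\cE(q_S)\le\cE(\theta)+\frac{C_1(|S|+t\log M)}{N},\qquad\cE(g)\le\Gamma:=\frac{C_1(M+t\log M)}{N}.
\end{equation}

We choose a reference candidate $q$. If $\cE(q_S)>\Gamma$, let $q=g$. Otherwise let $q=q_S$. On \eqref{eq:stage} we have $\cE(q)\le\cE(q_S)$ in both cases. In the second case, apply Lemma~\ref{lem:ratio} to the second subsample, conditionally on the first. There $b\ge\max(1,t/M)$, so $(t+N\Gamma)/b\lesssim M\log M$. Thus, outside a further event of probability $e^{-t}$, we have $q\le C_2M^2g$ for a universal $C_2\ge1$. This is trivially true in the first case. By \eqref{eq:final},
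\begin{equation}\label{eq:lower}
\hat p/q\ge e^{-B},\qquad B=\log(C_2M^3)\ge2 .
\end{equation}

Now condition on the first two subsamples, and let $\omega$ be the function in Lemma~\ref{lem:elem}(c). Put $V_m=2h_m/(h_m+q)$. Since $w_N(q)\le1$,
\[
-\sum_{m<N}\log V_m(Y_{m+1})=\log\frac{w_N(q)}{w_0(q)}\le\log\frac2{\pi(S)} .
\]
Lemma~\ref{lem:mart} with $\gamma=1/(2B)$ shows that, outside an event of probability $e^{-t}$,
\[
\sum_{m<N}P\omega(h_m/q)\le\log\{2/\pi(S)\}+2Bt .
\]
Since $(g+q)/2$ is a mixture, its excess risk is nonnegative. Therefore
\[
P\omega(g/q)\le P\log\frac{g+q}{2g}=\cE(g)-\cE\Big(\frac{g+q}2\Big)\le\Gamma .
\]
By \eqref{eq:lower}, Lemma~\ref{lem:elem}(c) and the convexity of $\omega$,
\[
\cE(\hat p)-\cE(q)=-P\log\frac{\hat p}{q}\le2P\omega(\hat p/q)\le\frac{2\log\{2/\pi(S)\}+4Bt}{N}+\frac{2\Gamma}{M}.
\]
Finally $B\lesssim\log M$ and $\Gamma/M\lesssim t/N$. Combining this with \eqref{eq:stage} completes the proof.
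\end{proof}

\begin{corollary}\label{cor:sparse}
Let $0<\delta<e^{-1}$ and $t=\log(8/\delta)$. Give the number of terms $s\in[M]$ a prior proportional to $2^{-s}$, and choose $S$ uniformly given $s$. Then for every $P$, with probability at least $1-\delta$,
\[
\cE(\hat p)\le\min_{S}\min_{\theta\in\Delta_S}\Big[\cE(\theta)+C'\,\frac{|S|\log(eM/|S|)+\log M\log(1/\delta)}{n}\Big],
\]
where $C'$ is universal. If instead $\pi$ is uniform on the singletons, then with the same probability
\[
\cE(\hat p)\le\min_j\cE(p_j)+C'\,\frac{\log M\log(1/\delta)}{n}.
\]
\end{corollary}

\begin{proof}
For the first prior, $1/\pi(S)\le2^s\binom Ms\le(2eM/s)^s$ with $s=|S|$. For the second, $1/\pi(S)=M$. In each case apply Theorem~\ref{thm:sparse} at a pair $(S,\theta)$ that minimizes the right side. This pair does not depend on the data.
\end{proof}

The cases $|S|=1$ and $|S|=M$ give the two rates in \eqref{eq:rates}. So misspecification changes neither optimal rate, and one estimator attains both.

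\begin{example}[B-splines]
Take the normalized B-splines of a fixed order $\nu$ on $[0,1]$, with equally spaced knots, for all dimensions $J\in[\nu,n]$ that are powers of two. Then $M\le2n$. Give the basis of dimension $J$ a prior weight proportional to $1/J$. Let $p_0$ be $\alpha$-H\"older, $\alpha\le\nu$, and bounded away from zero. By Lemma~1(d) of \citet{Shen2015}, for large $J$ some mixture of that basis lies within a multiple of $J^{-\alpha}$ of $p_0$ in supremum norm. Its KL divergence is then $O(J^{-2\alpha})$. Theorem~\ref{thm:sparse} gives, with probability $1-8e^{-t}$ and a constant depending on $p_0$ and $\nu$,
\[
K(p_0,\hat p)\lesssim n^{-2\alpha/(2\alpha+1)}+(t\log n)/n .
\]
The rate is classical. Here it follows, with no logarithm in the leading term, from an oracle inequality that remains valid when $p_0$ is not smooth.
\end{example}

\subsection{Computation}

The estimators of Corollary~\ref{cor:convex} require at most $n$ posterior means on $\Delta_M$. Each posterior is log-concave, and \citet{Kalai2002} showed that such a posterior can be sampled in polynomial time. By the general results of \citet{Lovasz2006}, a draw within total variation distance $\epsilon$ takes time polynomial in $n$, $M$ and $\log(1/\epsilon)$, given the numbers $p_j(X_i)$. Their running time also involves the logarithms of rounding and starting-point parameters. These logarithms are polynomial here: the posterior density with respect to $\Pi$ is at most $e(n+1)^{M-1}$, as is seen by shrinking $\Delta_M$ towards the mode with ratio $1/(n+1)$, and its value at the barycenter is at least $M^{-n}$ times its maximum.

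By \eqref{eq:conj}, a posterior based on $m\le n$ observations is a mixture of Dirichlet laws with means $(n_j+1)/(m+M)$. Every coordinate of its mean is therefore at least $1/(n+M)$. Let $n\ge2$. By Hoeffding's inequality, $O\{n^2(n+M)^2\log(nM/\delta)\}$ draws from each posterior give a point $\tilde\theta\in\Delta_M$ with $\tilde\theta_j\ge(1-1/n)\hat\theta_j$ for all $j$, with probability $1-\delta$. Then $\cE(\tilde\theta)\le\cE(\hat\theta)+2/n$. Thus the optimal rate of convex aggregation is attained in time polynomial in $n$, $M$ and $\log(1/\delta)$.

The same holds for model aggregation. With $\pi$ on the singletons there are only $M+1$ candidates, and the two properties of $g$ used in Theorem~\ref{thm:sparse}, namely $\cE(g)\le\Gamma$ and $q\le C_2M^2g$, survive the approximation with larger constants. The fully adaptive estimator of Corollary~\ref{cor:sparse} visits all subsets, and we make no claim about its efficiency.

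\section{Regression and other models}\label{sec:other}

Conditions (A1) and (A2) do not require $f_\theta$ to be a density or to be linear in $\theta$.

\subsection{Exp-concave losses}

A loss $\ell_\theta(x)$ is $\eta$-exp-concave if $e^{-\eta\ell_\theta(x)}$ is concave in $\theta$. Excess risk of order $D/n$ has been obtained for such losses under smoothness, Lipschitz or boundedness conditions \citep{Koren2015,Mehta2017,Puchkin2023}. These conditions can be dropped.

\begin{corollary}
Assume (A1), and suppose that $f_\theta=e^{-\eta\ell_\theta}$ satisfies (A2). Then
\[
\E\,P(\ell_{\bar\theta_n}-\ell_{\theta^*})\le\frac{D}{\eta(n+1)} .
\]
For $0<\delta<e^{-1}$ there is an estimator with values in $\Theta$ such that, with probability at least $1-\delta$,
\[
P(\ell_{\hat\theta}-\ell_{\theta^*})\lesssim\frac{D+\log(2D)\log(1/\delta)}{\eta n}.
\]
If $\ell_\theta-\ell_{\theta^*}\le H$ for all $\theta$ and $n\ge2$, the estimator \eqref{eq:est} with $b=1$ satisfies the last bound with $1+\eta H$ in place of $\log(2D)$.
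\end{corollary}

\begin{proof}
The excess risk equals $\cE/\eta$, so the first two claims follow from Theorems~\ref{thm:mean} and~\ref{thm:dev} and Remark~\ref{rem:small}. In the bounded case $\bar R\ge e^{-\eta H}$ surely, and \eqref{eq:chain} holds with $B=\max(2,\eta H)$.
\end{proof}

The logarithmic loss on the simplex is a special case with $\eta=1$. Hence the factor $\log(2D)$ cannot be removed in general.

\subsection{Binary regression}

Let $x=(z,y)$ with $y\in\{0,1\}$, and let $B_1,\ldots,B_J$ be nonnegative functions of $z$ that sum to one, such as B-splines. Take $\Theta=[0,1]^J$, $f_\theta(z,1)=\sum_j\theta_jB_j(z)$ and $f_\theta(z,0)=1-f_\theta(z,1)$. Conditions (A1) and (A2) hold with $D=J$. Under independent uniform priors, the posterior mean therefore has expected excess logarithmic loss at most $J/(n+1)$. No condition on the covariate distribution is needed, and the regression function may reach $0$ or $1$.

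\subsection{Portfolios}

Let $x\in[0,\infty)^M\setminus\{0\}$ be a vector of returns and $f_\theta(x)=\theta^Tx$. Then $\bar\theta_n$ is the universal portfolio of \citet{Cover1991}. Its total regret over $n$ days is at most
\[
\log\binom{n+M-1}{M-1}=\sum_{m=0}^{n-1}\log\frac{m+M}{m+1}
\]
\citep{Cover1996}. Theorem~\ref{thm:mean} shows that, for independent and identically distributed returns, this bound holds term by term: on day $m+1$ the expected growth rate is within $\log\{(m+M)/(m+1)\}$ of the optimum.

\appendix
\section*{Appendix: Auxiliary inequalities}

\begin{lemma}\label{lem:mart}
Let $Y_1,\ldots,Y_N$ be adapted to a filtration, with each $Y_i$ independent of the past and distributed as $P$. Let $V_i$ be a positive function determined before $Y_i$ is drawn, and let $\gamma>0$ satisfy $PV_i^\gamma<\infty$. With probability at least $1-e^{-t}$,
\[
\sum_{i=1}^N\frac{1-PV_i^\gamma}{\gamma}\le-\sum_{i=1}^N\log V_i(Y_i)+\frac t\gamma .
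\]
\end{lemma}

\begin{proof}
The product $\prod_iV_i(Y_i)^\gamma/PV_i^\gamma$ has mean one, so it is at most $e^t$ with probability at least $1-e^{-t}$. Take logarithms and use $1-y\le-\log y$.
\end{proof}

\begin{lemma}\label{lem:elem}
Let $B\ge2$.
\begin{itemize}
\item[(a)] For $y>0$, we have $2/(1+y)\le1-\log y+(y-1)/2$.
\item[(b)] For $y\ge e^{-B}$, we have $-\log y\le2eB(1-y^{1/B})+(2e-1)(y-1)$.
\item[(c)] The function $\omega(y)=2B[1-\{2y/(1+y)\}^{1/(2B)}]$ is convex on $(0,\infty)$ and satisfies $\omega(y)\le\log\{(1+y)/(2y)\}$. For $y\ge e^{-B}$, we have $-\log y\le2\omega(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (b), the two sides have the same value and the same derivative at $y=1$, so it is enough to compare second derivatives. For (a), $4/(1+y)^3\le y^{-2}$. For (b), $y^{-2}\le2e(1-1/B)y^{1/B-2}$ when $y\ge e^{-B}$.

In (c), convexity holds because $2y/(1+y)$ is concave and $z\mapsto z^{1/(2B)}$ is concave and increasing. The upper bound follows from $1-e^{-a}\le a$. For the last claim put $u=-\log y\le B$ and $v=\log\{(1+e^u)/2\}$. Then $2\omega=4B(1-e^{-v/(2B)})$ vanishes at $u=0$, and
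\[
\frac{d(2\omega)}{du}=(2-e^{-v})\,e^{-v/(2B)} .
\]
If $u\le0$, then $v\le0$ and $2-e^{-v}\le e^v\le e^{v/(2B)}$, so the derivative is at most one. If $0\le u\le B$, then $0\le v\le B$. The concave function $2-e^{-v}-e^{v/(2B)}$ vanishes at $v=0$ and is at least $2-e^{-2}-e^{1/2}>0$ at $v=B$, so the derivative is at least one. Hence $2\omega\ge u$ for all $u\le B$.
\end{proof}

\end{document}
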